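\documentclass[onecolumn,10pt,journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tail}{tail}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\polylog}{polylog}

\begin{document}
\title{Learning Mixtures of Sparse Linear Regressions\\ Using List Decoding over the Reals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the recovery of sparse vectors from noisy linear queries when only a small, unlabeled fraction of the responses comes from any one vector. A mixture of $L$ sparse linear regressions is the basic example. Earlier noise-tolerant query algorithms for this model treat $L$ as a constant or use a number of queries that is quasi-polynomial in $L$.

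We prove a Goldreich--Levin theorem for noisy real-valued responses. Suppose that an arbitrary function on $\R^n$ is within $\sigma$ of $\ip{x}{\beta}$ on an $\alpha$ fraction of Gaussian inputs, where $\beta$ is $k$-sparse. For every fixed $\gamma>0$, our algorithm makes $O(k\log(en/k)\,\alpha^{-1}\log(2/\alpha))$ non-adaptive queries and, in polynomial time, outputs a list containing a vector within $O(\sigma/\alpha^{1+\gamma})$ of $\beta$. The exponent of $\alpha$ in the error cannot be smaller than $1$. At the cost of logarithmic factors, decoding takes time $k\polylog(n)\poly(1/\alpha)$. For a balanced mixture of $L$ regressions with any noise distribution, $O(L(k\log(en/k)+\log L))$ queries suffice, also for approximately sparse vectors. This is the order required even when the labels are revealed. As a consequence, mixtures of sparse linear classifiers can be learned from $k\log(en/k)\poly(L/\epsilon)$ non-adaptive one-bit queries, with no condition on the supports.
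\end{abstract}

\section{Introduction}

Compressive sensing recovers a $k$-sparse vector in $\R^n$ from $O(k\log(en/k))$ linear measurements. When the data come from a heterogeneous population, each measurement may come from a different vector. The standard model for this is the mixture of linear regressions~\cite{deveaux}, in which a query $x$ receives the response
\begin{equation}\label{eq:model}
y=\ip{x}{\beta^{(\ell)}}+w\quad\text{with probability }q_\ell,\qquad \ell\in[L].
\end{equation}
The label $\ell$ is hidden, and the noise $w$ is independent of the query and the label.

Yin, Pedarsani, Chen and Ramchandran~\cite{yin} showed that designing the queries can make this problem almost as easy as compressive sensing. With noise, their result covers two quantized vectors and Gaussian noise. They asked about more components and continuous values. Later work handles a constant number of quantized vectors~\cite{kmmp}, two arbitrary vectors~\cite{mp}, and the supports of $L$ vectors at a cost quasi-polynomial in $L$~\cite{gmp21}. Behind these results lies a general question: \emph{how much does it cost not to know the labels?}

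We show that the labels are worth only a constant factor in the number of queries, for every $L$, provided that the target accuracy is at least $L^{1+\gamma}$ times the noise level. The method does not need the mixture model. It recovers any sparse linear function that approximately explains an $\alpha$ fraction of the responses. The inputs on which it does so may be chosen in the worst possible way, and so may all the other responses. Over finite fields, the corresponding statement for exact agreement is the theorem of Goldreich and Levin~\cite{gl,grs}. To our knowledge, no version for noisy real responses with cost polynomial in $1/\alpha$ was known.

\subsection{Algorithm Overview}

Our \emph{Anchor-Decoding} algorithm turns unlabeled responses into labeled measurements. It draws a constant number of Gaussian directions, called the anchor, and guesses the inner products of $\beta$ with them. Polynomially many guesses suffice.

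To measure $\ip{v}{\beta}$, it queries random combinations of $v$, the anchor, and one fresh direction $h$. Once the guessed part is subtracted, the responses that come from $\beta$ satisfy linear equations in only two unknowns, $\ip{h}{\beta}$ and $\ip{v}{\beta}$. The algorithm looks for a constant number of equations with a common solution.

The main point of the analysis is that such a solution is rarely far from the truth. The queries do not reveal how their span splits into the anchor and the other two directions, so wrong responses cannot be aligned with this split. The right guess therefore yields accurate values for most $v$, and a linear program corrects the rest.

\subsection{Motivation}

In many applications the active component depends on the input, so \eqref{eq:model} fails. Examples are mixtures of experts~\cite{jj}, the maximum of several linear functions, and phase retrieval, where $|\ip{x}{\beta}|$ equals $\ip{x}{\beta}$ on half of the space. The data may also contain many rare components, or a majority of faulty readings. Our first theorem covers all these cases with one algorithm.

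The results also show what design freedom provides. Each query in that theorem is a standard Gaussian vector, and only the dependence between queries is designed. With independent Gaussian queries, there is evidence that efficient algorithms need about $k^2$ samples already for two components~\cite{bb,av}.

\subsection{Organization}

Section~\ref{sec:main} states the results and Section~\ref{sec:related} reviews earlier work. Section~\ref{sec:alg} describes the algorithm, Section~\ref{sec:ext} gives its variants, and Section~\ref{sec:con} concludes. The proofs are in the appendices.

\section{Main Results}\label{sec:main}

An \emph{oracle} assigns a probability distribution on $\R$ to each $x\in\R^n$. It is fixed before the queries are drawn, and it answers each query with an independent draw $y$ from the corresponding distribution. Any measurable function is an oracle, and so is \eqref{eq:model}. Given $\sigma\ge0$, we call a response \emph{accurate} for $\beta$ if $|y-\ip{x}{\beta}|\le\sigma$. Let $\pi_\beta(x)$ be the probability that the response to $x$ is accurate.

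Unmarked norms are Euclidean, and $\tail(\beta)$ is the distance from $\beta$ to the nearest $k$-sparse vector. The algorithms know $k$, $\sigma$, $\alpha\in(0,1]$ and a failure probability $\delta\in(0,1/2]$. We fix $\gamma\in(0,1)$ and write
\[
\epsilon_*=\frac{\sigma}{\alpha}\,(\alpha\delta)^{-\gamma}.
\]
The constants $C,c>0$, those in $O(\cdot)$, and the degrees of polynomials may depend on $\gamma$ only. Polynomial time means polynomially many real arithmetic operations and linear programs of polynomial size. All our algorithms are non-adaptive.

\subsection{Guarantees for Arbitrary Oracles}

\begin{assumption}\label{asm:avg}
The vector $\beta$ satisfies $\E\,\pi_\beta(x)\ge\alpha$ for $x\sim\N(0,I_n)$.
\end{assumption}

\begin{theorem}\label{thm:main}
The Anchor-Decoding algorithm makes
\[
m=O\Big(\big(k\log(en/k)+\log(1/\delta)\big)\,\frac{\log(2/\alpha)}{\alpha}\Big)
\]
queries, each distributed as $\N(0,I_n)$. It runs in time $\poly(n,1/\alpha,1/\delta)$ and outputs at most $(\alpha\delta)^{-C}$ vectors. For every oracle and every $\beta\in\R^n$ satisfying Assumption~\ref{asm:avg}, with probability at least $1-\delta$ some output $\hat\beta$ satisfies
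\begin{equation}\label{eq:guarantee}
\|\hat\beta-\beta\|\le 8\tail(\beta)+C\epsilon_*.
\end{equation}
\end{theorem}

No bound on $\|\beta\|$ is needed, and the factor multiplying $\sigma$ does not depend on $n$ or $k$. A union bound recovers several vectors at once. With a few more logarithmic factors, the decoding time becomes linear in $k$. Here the decoder has random access to the stored design.

\begin{theorem}\label{thm:fast}
Let $\lambda=\log(2n/\delta)$. There is an algorithm that makes $O(k\lambda^3\alpha^{-1}\log(2/\alpha))$ queries, each distributed as $\N(0,I_n)$, and outputs at most $(\alpha\delta)^{-C}$ vectors after $k\lambda^3(\alpha\delta)^{-C}$ arithmetic operations. For every oracle and every $k$-sparse $\beta$ satisfying Assumption~\ref{asm:avg}, with probability at least $1-\delta$ some output is within $C\lambda\epsilon_*$ of $\beta$.
\end{theorem}

\subsection{Guarantees for Mixtures}

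In a mixture, the chance of an accurate response is bounded below at every input.

\begin{assumption}\label{asm:unif}
The vector $\beta$ satisfies $\pi_\beta(x)\ge\alpha$ for all $x\in\R^n$.
\end{assumption}

\begin{theorem}\label{thm:mix}
There is an algorithm that runs in time $\poly(n,1/\alpha,1/\delta)$, makes
\[
m=O\Big(\frac{k\log(en/k)+\log(1/(\alpha\delta))}{\alpha}\Big)
\]
queries, each with $\E\,xx^T=I_n$, and has the following properties.
\begin{enumerate}
\item (Short list) It outputs at most $24/\alpha$ vectors.
\item (Recovery) For every oracle and every $\beta$ satisfying Assumption~\ref{asm:unif}, with probability at least $1-\delta$ some output satisfies \eqref{eq:guarantee}.
\item (No false discovery) Suppose that the oracle is \eqref{eq:model} and $q_\ell\,\PP\{|w|\le\sigma\}\ge\alpha$ for all $\ell$. With probability at least $1-L\delta$, every output satisfies \eqref{eq:guarantee} with $\beta=\beta^{(\ell)}$ for some $\ell$.
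\end{enumerate}
If $\sigma=0$ and the vectors are $k$-sparse, a different design has the same three properties with $O((k+\log(1/(\alpha\delta)))/\alpha)$ queries, and recovery is exact.
\end{theorem}

For equal weights, let $\sigma$ be a median of $|w|$, and take $\alpha=1/(2L)$ and $\delta=1/(100L)$. Then all $L$ vectors are recovered, with noise term $O(\sigma L^{1+2\gamma})$. They need not be separated or quantized, and the noise need not have a mean. Table~\ref{tab:compare} compares the query counts.

\begin{table}[h]
\centering
\caption{Queries for $L$ equally weighted $k$-sparse vectors. The dependence on the noise level is suppressed, and the accuracy guarantees differ.}\label{tab:compare}
\begin{tabular}{l|l|l|l|l}
\hline
Result & Noise & $L$ & Restrictions & Queries\\ \hline
\cite{yin} & none & constant & distinct overlapping entries, partial recovery & $O(k)$\\
\cite{kmmp} & none & any & none & $O(kL\log(kL))$\\
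Theorem~\ref{thm:mix} & none & any & none & $O(L(k+\log L))$\\ \hline
\cite{yin} & Gaussian & $2$ & quantized, distinct overlapping entries & $k\polylog(n)$\\
\cite{kmmp} & Gaussian & constant & quantized & $O(k\log^3 n)$\\
\cite{mp} & Gaussian & $2$ & none & $O(k\log n\log^2k)$\\
\cite{gmp21} & Gaussian & any & supports only & quasi-polynomial in $L$\\
Theorem~\ref{thm:mix} & any & any & error $\sigma L^{1+2\gamma}$ & $O(L(k\log(en/k)+\log L))$\\ \hline
\end{tabular}
\end{table}

Because Theorem~\ref{thm:main} allows any oracle, it also applies to oracles that we simulate from one-bit responses.

\begin{corollary}\label{cor:sign}
Let $\epsilon\in(0,1)$, and let $\beta^{(1)},\dots,\beta^{(L)}$ be $k$-sparse unit vectors with $\|\beta^{(\ell)}+\beta^{(\ell')}\|\ge\epsilon$ for all $\ell,\ell'$. Suppose that the response to $x$ is $\sign\ip{x}{\beta^{(\ell)}}$ with probability $q_\ell\ge\alpha$, where $\sum_\ell q_\ell=1$. Then $k\log(en/k)\poly(1/(\alpha\epsilon))$ non-adaptive queries and polynomial time suffice to find, with probability at least $0.9$, a set within Hausdorff distance $\epsilon$ of $\{\beta^{(1)},\dots,\beta^{(L)}\}$.
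\end{corollary}

Some condition on opposite vectors is necessary, since $\beta$ and $-\beta$ with equal weights produce a fair coin.

\subsection{Lower Bounds}

\begin{theorem}\label{thm:lower}
Consider algorithms that make $m$ queries, output at most $\frac14(2n/k)^{k/4}$ vectors, and succeed with probability at least $2/3$ on every admissible oracle and vector. Let $\alpha\le1/2$.
\begin{enumerate}
\item (Queries) A non-adaptive algorithm that achieves error $8\tail(\beta)$ under Assumption~\ref{asm:unif} with $\sigma=0$ has $m\ge c\,k\log(2n/k)/\alpha$. This holds even if it is told which responses come from $\beta$.
\item (Error) Under Assumption~\ref{asm:avg} with $\sigma>0$, no algorithm achieves error $\sigma/(32\alpha)$ for all $k$-sparse $\beta$.
\item (Error under Assumption~\ref{asm:unif}) If $\sigma>0$ and all queries have $\|x\|_\infty\le A$, no algorithm achieves error $\sigma/(32\alpha A\sqrt{2\log(20m)})$ for all $k$-sparse $\beta$.
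\end{enumerate}
\end{theorem}

Thus the leading term of the query count is optimal in Theorem~\ref{thm:mix}, and is within a factor $\log(2/\alpha)$ of optimal in Theorem~\ref{thm:main}. In both theorems, the exponent of $\alpha$ in the error is optimal up to $\gamma$. The last two bounds use responses that do not follow \eqref{eq:model}. For a pure mixture with Gaussian noise, more queries can give a smaller error~\cite{kmmp,mp}, and we do not address that regime.

\section{Related Work}\label{sec:related}

\subsection{Mixtures of Regressions and Classifiers}

The noise-tolerant schemes in~\cite{yin,kmmp,mp} repeat each query until they can estimate all $L$ noiseless responses. They then align the responses to different queries using sums and differences. Our consistency check descends from the summation check of~\cite{yin}, but we never estimate all the responses to a query.

For one-bit responses, Gandikota, Mazumdar and Pal~\cite{gmp20} recover the vectors when no support is contained in the union of the others. Polyanskii~\cite{poly} also uses a structural assumption for this task. Support recovery is studied in~\cite{gmp21,poly,lm}.

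\subsection{Coding-theoretic Methods}

Guessing a few values of a linear function in order to decode the rest is the idea behind the Goldreich--Levin theorem and its extension to larger fields~\cite{gl,grs}. Selecting local solutions by their agreement with a guess appears in~\cite{stv,ijkw}. Spreading work over several scales is due to Levin~\cite{levin}. Ar, Lipton, Rubinfeld and Sudan~\cite{alrs} reconstruct algebraic functions from mixed exact data. Over the reals, approximate self-correction at high agreement goes back to~\cite{glrsw}, and Arora and Khot~\cite{ak} fit mixtures of univariate curves to noisy data.

The finite-field arguments use the pairwise independence of points in a random affine subspace. Gaussian points in a low-dimensional subspace are strongly dependent. Lemmas~\ref{lem:sound} and~\ref{lem:smooth} take the place of independence.

\subsection{List-decodable Regression and Sketching}

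From independent samples, list-decodable regression can be solved in time $n^{\poly(1/\alpha)}$~\cite{kkk,ry}. There is a statistical query lower bound of this form when the outliers may also have arbitrary covariates~\cite{dkpps}. The error scale $\sigma/\alpha$ already appears in that literature. Polynomial time is possible if samples arrive in batches known to share a source~\cite{das}. Queries also speed up agnostic learning of multi-index models~\cite{dkktz}.

Our remaining tools are standard: $\ell_1$ decoding with gross errors~\cite{ct,li}, hashing with medians~\cite{ccf}, and binary indexing as in~\cite{yin}. The first part of Theorem~\ref{thm:lower} adapts an argument of Price and Woodruff~\cite{pw}.

\section{Anchor-Decoding Algorithm for Arbitrary Oracles}\label{sec:alg}

\subsection{Primitives}

Let $s=3+\lceil6/\gamma\rceil$. The \emph{anchor} is a standard Gaussian matrix $G\in\R^{n\times(s-2)}$, drawn once. A \emph{probe} is a vector $v$ whose inner product with $\beta$ we want.

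\textbf{Bins:} A bin for $v$ is a set of queries formed as follows. Draw a fresh $h\sim\N(0,I_n)$ and set $W=[\,h~v~G\,]$. The queries are $x_i=Wu_i$, where the vectors $u_i=(u_{i1},u_{i2},\bar u_i)$ are independent and uniform on
\[
\{u\in\R^s:\ \|u\|=1,\ \ u_2^2+\|\bar u\|^2\le\tau^2\}.
\]
If $v$ is standard Gaussian and independent of $G$, then every query is standard Gaussian. For $s$ queries of one bin, $U$ denotes the $s\times s$ matrix with columns $u_i$.

\textbf{Guessing:} Given $s$ queries of one bin and their responses $y\in\R^s$, take a grid that approximates, to within $\sigma$, every point of the ball with center $(U^T)^{-1}y$ and radius $R_0\sigma$. The last $s-2$ coordinates of each grid point form a \emph{guess}. There are at most $(CR_0)^s$ grid points, and a single point if $\sigma=0$. A guess $a$ is \emph{correct} if $\|a-G^T\beta\|\le\sigma$.

\textbf{Consistency Check:} Given a guess $a$ and a probe, search for $s$ queries in one of its bins and numbers $t_1,t_2$ such that
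\begin{equation}\label{eq:check}
|y_i-t_1u_{i1}-t_2u_{i2}-\ip{\bar u_i}{a}|\le2\sigma\quad\text{for all $s$ queries}.
\end{equation}
Return $t_2$ from any solution, or $0$ if there is none. Each set of $s$ queries is tested in constant time.

\textbf{Robust Fit:} Given $V\in\R^{M\times n}$ and $\hat y\in\R^M$, return a minimizer of
\begin{equation}\label{eq:lp}
\frac1M\|\hat y-Vz\|_1+\frac{1}{10\sqrt k}\|z\|_1 .
\end{equation}

\subsection{Design of Query Vectors}

Draw $M=\lceil C(k\log(en/k)+\log(1/\delta))\rceil$ main probes, which form the rows of $V$, and $\lceil\log(1/\delta)\rceil$ seed probes. All are independent standard Gaussian vectors. Each probe receives its own independent bins, with $Q$ queries in total.

\subsection{Decoding Algorithm}

\begin{enumerate}
\item Apply the guessing primitive to every set of $s$ queries that lies in one bin of a seed probe.
\item For each guess, run the consistency check on the main probes to obtain $\hat y\in\R^M$.
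\item For each such $\hat y$, output the robust fit.
\end{enumerate}

\subsection{Choice of Design Parameters}

Table~\ref{tab:par} lists the parameters. Under Assumption~\ref{asm:avg}, a small $\tau$ prevents the anchor and the probe from steering the queries away from the accurate region. The accurate responses may fill a few bins or be spread thinly over many, so we use bins of all dyadic sizes. Neither precaution is needed under Assumption~\ref{asm:unif}.

\begin{table}[h]
\centering
\caption{Design parameters, with $r=3\log(10^5/\delta)$ and $J=\lceil\log_2(4/\alpha)\rceil$.}\label{tab:par}
\begin{tabular}{l|l|l}
\hline
 & Assumption~\ref{asm:avg} & Assumption~\ref{asm:unif}\\ \hline
$\tau^2$ & $1/(5(1+r)\log(e/\alpha))$ & $1$\\
Bins per probe & $\lceil112\cdot2^{-j}/\alpha\rceil$ bins of $2^{j+1}s$ queries, for $0\le j\le J$ & one bin of $\lceil16s/\alpha\rceil$ queries\\
$Q$ & $O(\alpha^{-1}\log(2/\alpha))$ & $O(1/\alpha)$\\
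$R_0$ & $(\alpha\delta)^{-C}$ & $(\alpha\delta)^{-C}$\\ \hline
\end{tabular}
\end{table}

\section{Variants for Sublinear Time and for Mixtures}\label{sec:ext}

\subsection{Sublinear-time Decoding}\label{sec:fast}

\textbf{Design:} Let $B\in[50k,100k)$ be a power of two, $H$ the $B\times B$ Walsh--Hadamard matrix, and $P=\lceil\log_2n\rceil$. For $p\in[P]$ let $\chi_p(i)=\pm1$ encode the $p$-th bit of $i-1$, and let $\chi_0\equiv1$. There are $T=\lceil C\lambda\rceil$ rounds. Round $t$ draws a uniformly random map $\phi_t:[n]\to[B]$ into buckets and a vector $g_t\sim\N(0,I_n)$. Its \emph{target vectors} are
\[
z_{t,p,j}(i)=H_{j,\phi_t(i)}\,\chi_p(i)\,g_t(i),\qquad 0\le p\le P,\quad j\in[B].
\]
Let $r'=2+\log(T(P+1)B/\delta)$ and $\rho=(r'-1)^{-1/2}$. Each target $z$ receives $\lceil Cr'\rceil$ pairs of probes $\rho z\pm\sqrt{1-\rho^2}\,\xi$, with a fresh standard Gaussian $\xi$ for each pair. These replace the main probes.

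\textbf{Decoding:} Fix a guess. For each pair of probes, add the results of the two consistency checks and divide by $2\rho$. Estimate $\ip{z}{\beta}$ by the median over the pairs. Applying $H^{-1}$ then gives estimates $\hat b_{t,p}(j)$ of the bucket sums
\[
b_{t,p}(j)=\sum_{i:\,\phi_t(i)=j}\chi_p(i)g_t(i)\beta_i .
\]
In bucket $j$, read an index $i$ from the signs of $\hat b_{t,p}(j)\hat b_{t,0}(j)$, $p\in[P]$. If $i\in[n]$ and $\phi_t(i)=j$, the bucket \emph{proposes} $i$ with value $\hat b_{t,0}(j)/g_t(i)$. An index proposed in at least $T/2$ rounds is kept and given the median of its proposed values. All other coordinates are set to zero.

\subsection{Shortening the List}\label{sec:prune}

Under Assumption~\ref{asm:unif}, we shorten a list $\mathcal L$ as follows. Draw a fresh standard Gaussian matrix $\Gamma\in\R^{n\times b}$, where $b\ge3$ is a large constant. All queries below have the form $\Gamma u$ with $u$ uniform on the unit sphere. Let $R=\lceil2/\alpha\rceil$ and $D=64\sqrt b\,R\sigma$.
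\begin{enumerate}
\item Make $\lceil(16b+8\log(1/\delta))/\alpha\rceil$ such queries. Apply the guessing primitive to every $b$ of them, with $b$ in place of $s$ and keeping all coordinates. This gives a set $\mathcal A\subset\R^b$.
\item Run $\lceil C\log(1/(\alpha\delta))\rceil$ tests. A test draws one $u$ and repeats the query $\Gamma u$ a total of $R$ times. A point $a$ passes if some response is within $2\sigma$ of $\ip{u}{a}$. Keep the points of $\mathcal A$ that pass at least $2/3$ of the tests.
\item Among the kept points, choose a maximal set $\mathcal A'$ whose pairwise distances exceed $D$. If $|\mathcal A'|>8R$, output nothing.
\item For each $a\in\mathcal A'$, output a vector $z\in\mathcal L$ that minimizes $\|\Gamma^Tz-a\|$.
\end{enumerate}
The queries do not depend on $\mathcal L$. For Theorem~\ref{thm:mix}, we run Anchor-Decoding and this procedure on a linear sketch of $\beta$, and then invert the sketch.

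\section{Conclusions}\label{sec:con}

With designed queries, a sparse linear function can be recovered efficiently from any fraction $\alpha$ of accurate responses, at essentially the query cost of the labeled problem. Three questions remain open. Can the error $O(\sigma/\alpha)$ be reached in polynomial time? Is the factor $\log(2/\alpha)$ in Theorem~\ref{thm:main} necessary? Do the results extend to an adversary who sees all the queries before answering? Lemma~\ref{lem:sound} does not apply to such an adversary.

\appendices

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

\subsection{Proof Outline}

We first show that a solution of \eqref{eq:check} is rarely wrong, and then that a solution usually exists. Next we show that a correct guess is generated and that the robust fit removes the remaining errors. In the proofs of Theorems~\ref{thm:main}--\ref{thm:mix} it is enough to obtain failure probability $O(\delta)$, since $\delta$ can then be rescaled.

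\subsection{Notation}

Fix the oracle and $\beta$, and let $e_i=y_i-\ip{x_i}{\beta}$. For a number $\kappa\ge1$ chosen below, call $s$ queries of one bin \emph{misleading} if there are $t_1,t_2$ with
\[
|t_2|>\kappa\sigma\quad\text{and}\quad|e_i-t_1u_{i1}-t_2u_{i2}|\le3\sigma\ \text{ for all $s$ queries}.
\]
A probe is \emph{good} if one of its bins has at least $s$ accurate responses and none of its bins contains a misleading set. Otherwise it is \emph{bad}. This definition does not involve any guess.

On a good probe $v$, the consistency check with any correct guess returns a value within $\kappa\sigma$ of $\ip{v}{\beta}$. Indeed, $s$ accurate responses satisfy \eqref{eq:check} with $(t_1,t_2)=(\ip{h}{\beta},\ip{v}{\beta})$, so a solution exists. Subtracting $(\ip{h}{\beta},\ip{v}{\beta})$ from any solution, with $h$ taken from that solution's bin, gives a pair that meets the $3\sigma$ condition. Its second entry is therefore at most $\kappa\sigma$ in absolute value.

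For $F:\R^n\to[0,1]$ and $0\le\rho\le1$, let $T_\rho F(z)=\E\,F(\rho z+\sqrt{1-\rho^2}\,h)$ and $\|F\|_p=(\E F(h)^p)^{1/p}$, where $h\sim\N(0,I_n)$. We use the inequalities of Nelson~\cite{nelson} and Borell~\cite{borell}:
\begin{align}
\|T_\rho F\|_q&\le\|F\|_p&&\text{if }1<p\le q\text{ and }\rho^2\le(p-1)/(q-1),\label{eq:nelson}\\
\|T_\rho F\|_q&\ge\|F\|_p&&\text{if }q<p<1\text{ and }\rho^2\le(1-p)/(1-q).\label{eq:borell}
\end{align}

If $u$ is uniform on the unit sphere of $\R^s$, $s\ge3$, and $a\ne0$, then $\ip{u}{a}$ has density at most $\sqrt s/\|a\|$. Let $U$ have $s$ independent such columns. Then $|\det U|$ is the product of the distances from each column to the span of the earlier ones. Given the earlier columns, each distance is at least $|\ip{u}{a}|$ for a fixed unit vector $a$. Hence
\begin{equation}\label{eq:det}
\E|\det U|^{-\theta}<\infty\qquad\text{for }0<\theta<1 .
\end{equation}
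Finally, the part of the sphere used in a bin has measure at least $c\tau^{s-1}$. So the probability of any event involving $s$ queries of a bin is at most $C\tau^{-s^2}$ times its probability when $\tau=1$.

\subsection{Misleading Sets Are Rare}

\begin{lemma}\label{lem:sound}
Let $v$ be standard Gaussian and independent of $G$. Any $s$ fixed queries of a bin are misleading with probability at most $C\tau^{-s^2}\kappa^{-(s-3)}$.
\end{lemma}

\begin{proof}
We may assume $\tau=1$. Let $O$ be an independent, uniformly random $s\times s$ orthogonal matrix. The pair $(WO^T,OU)$ has the same law as $(W,U)$ and produces the same queries. We may therefore use it as the design, with the same responses. Its first two coefficient rows are $U^To_1$ and $U^To_2$, where $(o_1,o_2)$ is a uniform orthonormal pair independent of $U$ and of $e=(e_1,\dots,e_s)$.

Condition on $U$, $e$ and $o_1$. Let $E\subset\R^s$ be a two-dimensional subspace containing $e$ and $U^To_1$. If the queries are misleading, then dividing by $t_2$ gives
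\[
\dist(U^To_2,E)\le3\sqrt s/\kappa .
\]
Generate $o_2$ by drawing $\xi$ uniformly from the unit ball, projecting it onto $o_1^\perp$, and normalizing. The projection has norm at most $1$ and $U^To_1\in E$, so $\dist(U^T\xi,E)\le\dist(U^To_2,E)$. Also $\|U^T\xi\|\le\sqrt s$. The event thus places $U^T\xi$ in a fixed set of volume at most $C\kappa^{-(s-2)}$.

The density of $U^T\xi$ is at most $C/|\det U|$. With $\theta=(s-3)/(s-2)$, the conditional probability is therefore at most
\[
\min\Big\{1,\frac{C\kappa^{-(s-2)}}{|\det U|}\Big\}\le\frac{C\kappa^{-(s-3)}}{|\det U|^{\theta}} .
\]
Take expectations and use \eqref{eq:det}.
\end{proof}

A probe has at most $Q^s$ sets of $s$ queries. Choose $\kappa=C(\tau^{-s^2}Q^s/\delta)^{1/(s-3)}$, so that a Gaussian probe has a misleading set with probability at most $10^{-5}\delta$. Both $1/\tau$ and $\alpha Q$ are $O(\log(1/(\alpha\delta)))$, and $3/(s-3)\le\gamma/2$. It follows that
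\begin{equation}\label{eq:kappa}
\kappa\sigma\le C\epsilon_* .
\end{equation}

\subsection{Most Probes Are Good}

Let $\mu(G,v)=\E_{h,u}\,\pi_\beta(Wu)$.

\begin{lemma}\label{lem:smooth}
Under Assumption~\ref{asm:avg}, an independent standard Gaussian probe satisfies $\PP\{\mu(G,v)<\alpha/2\}\le10^{-5}\delta$.
\end{lemma}

\begin{proof}
Fix $u$, and put $\rho=(u_2^2+\|\bar u\|^2)^{1/2}\le\tau$ and $z=(u_2v+G\bar u)/\rho$. Then $z$ is standard Gaussian and $\E_h\pi_\beta(Wu)=T_\rho\pi_\beta(z)$.

Define $p$ by $1/p=1+1/(4\log(e/\alpha))$. Since $\pi_\beta^p\ge\pi_\beta$, we have $\|\pi_\beta\|_p\ge\alpha^{1/p}\ge e^{-1/4}\alpha$. Also $1-p\ge1/(5\log(e/\alpha))$, so $\tau^2\le(1-p)/(1+r)$. Inequality \eqref{eq:borell} with $q=-r$ gives
\[
\E\,(T_\rho\pi_\beta(z))^{-r}\le(e^{-1/4}\alpha)^{-r}.
\]
By Jensen's inequality in $u$, the same bound holds for $\E\,\mu(G,v)^{-r}$. Markov's inequality now bounds the probability by $(e^{1/4}/2)^r\le e^{-r/3}=10^{-5}\delta$.
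\end{proof}

Let $F_G(v)$ be the conditional probability, given $G$ and $v$, that the probe $v$ is bad.

\begin{lemma}\label{lem:good}
Under either assumption, with the corresponding column of Table~\ref{tab:par}, with probability at least $1-\delta$ the anchor satisfies
\begin{equation}\label{eq:goodG}
\E_{v\sim\N(0,I_n)}F_G(v)\le10^{-3}.
\end{equation}
\end{lemma}

\begin{proof}
Under Assumption~\ref{asm:avg}, fix $G,v$ with $\mu(G,v)\ge\alpha/2$. Given $h$, the responses in a bin are accurate independently, each with probability $p(h)=\E_u\pi_\beta(Wu)$. If $p(h)\ge2^{-j}$, Chebyshev's inequality shows that a bin of $2^{j+1}s$ queries has at least $s$ accurate responses with probability at least $1/2$. Every $p\in[0,1]$ satisfies
\[
\sum_{j=0}^J2^{-j}\,\mathbf 1\{p\ge2^{-j}\}\ge\frac{p-2^{-J}}{2}.
\]
Hence $\sum_j2^{-j}\PP\{p(h)\ge2^{-j}\}\ge\alpha/8$. The bins are independent, so the probability that none has $s$ accurate responses is at most
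\[
\exp\Big(-\frac12\cdot\frac{112}{\alpha}\cdot\frac\alpha8\Big)=e^{-7}.
\]
Under Assumption~\ref{asm:unif} we always have $\mu(G,v)\ge\alpha$. The single bin has at least $16s$ accurate responses in expectation, and the Chernoff bound gives failure probability at most $e^{-2s}\le e^{-7}$.

In both cases, the event that $\mu(G,v)<\alpha/2$ or that a misleading set exists has probability at most $2\cdot10^{-5}\delta$. By Markov's inequality, its probability given $G$ is at most $2\cdot10^{-5}$, except with probability $\delta$. Finally, $e^{-7}+2\cdot10^{-5}<10^{-3}$.
\end{proof}

\subsection{A Correct Guess}

\begin{lemma}\label{lem:guess}
There are at most $(\alpha\delta)^{-C}$ guesses, and with probability $1-O(\delta)$ one of them is correct.
\end{lemma}

\begin{proof}
By \eqref{eq:det}, each set of $s$ queries in a bin has $\PP\{|\det U|\le t\}\le C\tau^{-s^2}\sqrt t$. Moreover $\|U^{-1}\|\le s^{s/2}/|\det U|$. The seed probes contain at most $(\alpha\delta)^{-C}$ such sets. So for a suitable $R_0=(\alpha\delta)^{-C}$, all of them satisfy $\sqrt s\,\|U^{-1}\|\le R_0$ with probability at least $1-\delta$.

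Given an anchor satisfying \eqref{eq:goodG}, some seed probe is good with probability at least $1-\delta$. For $s$ accurate responses in one of its bins,
\[
\|(U^T)^{-1}y-W^T\beta\|\le\|U^{-1}\|\sqrt s\,\sigma\le R_0\sigma .
\]
Some grid point is therefore within $\sigma$ of $W^T\beta$. The count follows from the size of the grids.
\end{proof}

\subsection{The Robust Fit}

The next lemma is standard in substance~\cite{ct,li}. We prove the form that we need.

\begin{lemma}\label{lem:lp}
Let $V\in\R^{M\times n}$ be standard Gaussian with $M\ge C(k\log(en/k)+\log(1/\delta))$, and fix $\beta$. With probability at least $1-\delta$, the following holds for all $\hat y\in\R^M$ and all $S\subseteq[M]$ with $|S|\le M/400$. Every minimizer $\hat\beta$ of \eqref{eq:lp} satisfies
\[
\|\hat\beta-\beta\|\le8\tail(\beta)+\frac7M\|(\hat y-V\beta)_{S^c}\|_1 .
\]
\end{lemma}

\begin{proof}
Let $\beta'$ be a nearest $k$-sparse vector to $\beta$. A standard Gaussian has mean absolute value $\sqrt{2/\pi}\approx0.8$. By Gaussian concentration and a net argument~\cite{bddw}, with probability at least $1-\delta$ we have $\|V(\beta-\beta')\|_1\le M\tail(\beta)$, and every $196k$-sparse $z$ satisfies
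\[
0.7\|z\|\le\|Vz\|_1/M\le0.9\|z\|,\qquad\|Vz\|\le2\sqrt M\|z\| .
\]
Let $\Phi(z)=(\|(Vz)_{S^c}\|_1-\|(Vz)_S\|_1)/M$. For such sparse $z$, the Cauchy--Schwarz inequality gives $\|(Vz)_S\|_1\le0.1M\|z\|$, so $\Phi(z)\ge0.5\|z\|$.

Split a general $z$ into blocks $z_0,z_1,\dots$ of $196k$ coordinates in decreasing order of magnitude. Then $\sum_{j\ge1}\|z_j\|\le\|z\|_1/(14\sqrt k)$, and
\begin{equation}\label{eq:phi}
\Phi(z)\ge0.5\|z_0\|-0.9\sum_{j\ge1}\|z_j\|\ge0.5\|z\|-\frac{\|z\|_1}{10\sqrt k}.
\end{equation}
Now take $z=\hat\beta-\beta'$ and $\eta=\|(\hat y-V\beta')_{S^c}\|_1/M$. Comparing the values of \eqref{eq:lp} at $\hat\beta$ and $\beta'$, and then using \eqref{eq:phi}, gives
\[
0\ge\Phi(z)-2\eta+\frac{\|z\|_1-2\sqrt k\|z\|}{10\sqrt k}\ge0.3\|z\|-2\eta .
\]
Thus $\|z\|\le7\eta$. The claim follows from $\eta\le\tail(\beta)+\|(\hat y-V\beta)_{S^c}\|_1/M$.
\end{proof}

\subsection{Completing the Proof}

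Given an anchor satisfying \eqref{eq:goodG}, the main probes are bad independently, each with probability at most $10^{-3}$. By the Chernoff bound, the set $S$ of bad main probes has size at most $M/400$, except with probability $e^{-cM}\le\delta$. By Lemma~\ref{lem:guess} some guess is correct. For this guess, $\hat y$ is within $\kappa\sigma$ of $V\beta$ in every coordinate outside $S$. Lemma~\ref{lem:lp} and \eqref{eq:kappa} give \eqref{eq:guarantee}.

The number of queries is $O(MQ)$. Each guess costs $O(MQ^s)$ operations and one linear program. \hfill$\square$

\section{Proof of Theorem~\ref{thm:fast}}

\subsection{All Targets Are Measured}

Fix an anchor satisfying \eqref{eq:goodG}. By \eqref{eq:nelson}, $\|T_\rho F_G\|_{r'}\le\|F_G\|_2\le0.032$. Each target $z$ is standard Gaussian and independent of $G$. So, by Markov's inequality, $T_\rho F_G(z)\le0.1$ except with probability $0.32^{r'}\le e^{-r'}$.

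Given $z$, each probe of a pair is bad with probability $T_\rho F_G(z)$, and different pairs are independent. If this probability is at most $0.1$, more than half of the pairs consist of two good probes, except with probability $e^{-r'}$. Take a union bound over the $T(P+1)B$ targets. With probability $1-O(\delta)$, every correct guess estimates every $\ip{z}{\beta}$ to within
\[
\epsilon=\kappa\sigma/\rho\le C\sqrt\lambda\,\epsilon_* .
\]
Lemma~\ref{lem:guess} supplies such a guess.

\subsection{Recovery from the Buckets}

The matrix $H/\sqrt B$ is orthogonal, so $\|\hat b_{t,p}-b_{t,p}\|\le\epsilon$. With $\nu_t(j)=\max_p|\hat b_{t,p}(j)-b_{t,p}(j)|$, this gives $\sum_j\nu_t(j)^2\le(P+1)\epsilon^2$.

Say that round $t$ \emph{isolates} $i$ if $|g_t(i)|\ge1/40$ and no other index in the support of $\beta$ shares its bucket. This has probability at least $0.96$. With probability at least $1-\delta$, every $i\in[n]$ is therefore isolated in at least $0.9T$ rounds. In an isolating round, two facts hold. If $i$ is proposed, its value has error at most $40\nu_t(\phi_t(i))$. If it is not proposed, some sign was read incorrectly or $\beta_i=0$, and so $|\beta_i|\le40\nu_t(\phi_t(i))$.

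Let $d_i=|\hat\beta_i-\beta_i|$. If $i$ is kept, at least $T/4$ of its proposals have error at least $d_i$, and at least $0.15T$ of these come from isolating rounds. If $i$ is in the support and is not kept, it fails to be proposed in at least $0.4T$ isolating rounds. In either case, assign to $i$ its buckets in these rounds. Each of them has $\nu_t(\phi_t(i))\ge d_i/40$.

A bucket of a given round is assigned to at most two indices: the one it proposes, and its only support index. Hence
\[
\frac{0.15\,T}{1600}\sum_id_i^2\le2\sum_{t,j}\nu_t(j)^2\le2T(P+1)\epsilon^2,
\]
which gives $\|\hat\beta-\beta\|\le C\lambda\epsilon_*$.

There are $O(k\lambda^3)$ probes. For each guess, the consistency checks cost $O(k\lambda^3Q^s)$ operations. The medians, fast Hadamard transforms and proposals cost $O(k\lambda^3)$. \hfill$\square$

\section{Proof of Theorem~\ref{thm:mix}}

\subsection{Shortening the List}

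\begin{lemma}\label{lem:prune}
Let $\mathcal L$ be a fixed list of $N$ vectors, and put
\[
\Delta(\beta)=C_b(N/\delta^2)^{1/b}\big(\dist(\beta,\mathcal L)+\sigma/\alpha\big),
\]
where $C_b$ depends only on $b$. If $\beta$ satisfies Assumption~\ref{asm:unif}, then with probability $1-O(\delta)$ the procedure of Section~\ref{sec:prune} outputs a vector within $\Delta(\beta)$ of $\beta$. In the setting of property 3, with probability $1-O(L\delta)$ every output is within $\Delta(\beta^{(\ell)})$ of some $\beta^{(\ell)}$.
\end{lemma}

\begin{proof}
Condition on $\Gamma$. By the Chernoff bound, step 1 receives at least $b$ accurate responses with probability at least $1-\delta$. As in Lemma~\ref{lem:guess}, $|\mathcal A|\le(\alpha\delta)^{-C}$, and with probability $1-O(\delta)$ some $a^*\in\mathcal A$ is within $\sigma$ of $\Gamma^T\beta$.

Let $p(a)$ be the probability that $a$ passes one test. Then $p(a^*)\ge1-(1-\alpha)^R>0.86$. By Hoeffding's inequality, with probability at least $1-\delta$ every observed pass rate is within $1/6$ of $p(a)$. In that case $a^*$ is kept, and every kept point has $p(a)\ge1/2$.

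Next we bound $n'=|\mathcal A'|$. Run one more test, for the analysis only, and let $X$ points of $\mathcal A'$ pass it. Assign each of them to one of the $R$ responses that lets it pass. At least $X^2/R$ ordered pairs, including equal pairs, share a response. Distinct points $a,a'$ can share one only if $|\ip{u}{a-a'}|\le4\sigma$. This has probability at most $8\sqrt b\,\sigma/\|a-a'\|\le1/(8R)$. Since $\E X\ge n'/2$,
\[
\frac{n'^2}{4R}\le\frac{\E X^2}{R}\le n'+\frac{n'^2}{8R}.
\]
So $n'\le8R$, and step 3 does not abort. By maximality, some $a\in\mathcal A'$ satisfies
\begin{equation}\label{eq:near}
\|a-\Gamma^T\beta\|\le D+\sigma .
\end{equation}

Let $z^*\in\mathcal L$ be nearest to $\beta$. For fixed $z\ne\beta$, the vector $\Gamma^T(z-\beta)/\|z-\beta\|$ is standard Gaussian in $\R^b$. It has bounded density and a finite $b$-th moment. So with probability $1-O(\delta)$ over $\Gamma$,
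\[
\|\Gamma^T(z^*-\beta)\|\le C_b\delta^{-1/b}\|z^*-\beta\|,\qquad
\|z-\beta\|\le C_b(N/\delta)^{1/b}\|\Gamma^T(z-\beta)\|\quad\text{for all }z\in\mathcal L .
\]
If $a$ satisfies \eqref{eq:near}, its output $z$ has $\|\Gamma^T(z-\beta)\|\le\|\Gamma^T(z^*-\beta)\|+2(D+\sigma)$. Together these inequalities give $\|z-\beta\|\le\Delta(\beta)$.

In the setting of property 3, the noise is independent of $u$. Every $a\in\mathcal A'$ different from all the $\Gamma^T\beta^{(\ell)}$ therefore satisfies
\[
\frac12\le p(a)\le R\sum_\ell q_\ell\frac{4\sqrt b\,\sigma}{\|a-\Gamma^T\beta^{(\ell)}\|}.
\]
Hence every $a\in\mathcal A'$ satisfies \eqref{eq:near} for some $\beta^{(\ell)}$. Apply the previous paragraph to all $L$ vectors.
\end{proof}

\subsection{Any Linear Sketch Can Be Demixed}

Fix a matrix $A\in\R^{d\times n}$. Define an oracle on $\R^d$ by answering $x'$ with the response to $A^Tx'$. Assumption~\ref{asm:unif} and the model \eqref{eq:model} pass to this oracle, with $A\beta$ in place of $\beta$.

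Run Anchor-Decoding on it, with dimension and sparsity both equal to $d$, with $\gamma/2$ in place of $\gamma$, and with the last column of Table~\ref{tab:par}. By Appendix~\ref{app:main}, this gives $N\le(\alpha\delta)^{-C}$ vectors, one of them within $C(\sigma/\alpha)(\alpha\delta)^{-\gamma/2}$ of $A\beta$. Then apply Lemma~\ref{lem:prune}, with the constant $b$ so large that $(N/\delta^2)^{1/b}\le(\alpha\delta)^{-\gamma/2}$.

In total we use $O((d+\log(1/(\alpha\delta)))/\alpha)$ queries and obtain at most $8R\le24/\alpha$ vectors. With probability $1-O(\delta)$, one of them is within $C\epsilon_*$ of $A\beta$. In the setting of property 3, with probability $1-O(L\delta)$ each of them is within $C\epsilon_*$ of some $A\beta^{(\ell)}$.

\subsection{Inverting the Sketch}

Take $d=M$ and $A=V/\sqrt M$, with $V$ as in Lemma~\ref{lem:lp}. Each $x'$ is standard Gaussian and independent of $A$, so the queries $A^Tx'$ have identity covariance. Apply the robust fit to $\hat y=\sqrt M\,z$ for each listed vector $z$. If $\|z-A\beta\|\le C\epsilon_*$, then $\|\hat y-V\beta\|_1/M\le C\epsilon_*$. Lemma~\ref{lem:lp} with $S=\emptyset$ then gives \eqref{eq:guarantee}. This proves properties 1--3.

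If $\sigma=0$, take instead the $2k\times n$ Vandermonde matrix with nodes $1,\dots,n$. The sketches are recovered exactly, and Prony's method recovers a $k$-sparse vector from its sketch in polynomial time. \hfill$\square$

\section{Proof of Corollary~\ref{cor:sign}}

Note that $L\le1/\alpha$. Let $A=100/\alpha$ and $\sigma=c\,\epsilon\alpha^4$ for a small constant $c$. Draw $g\sim\N(0,I_n)$, and put $c_\ell=\ip{g}{\beta^{(\ell)}}$ and $b_\ell=\beta^{(\ell)}/c_\ell$. With probability at least $0.99$, all $|c_\ell|$ lie in $[1/A,A]$. Fix such a $g$. Unit vectors satisfy
\[
\|t\beta+t'\beta'\|^2=(t-t')^2+tt'\|\beta+\beta'\|^2 ,
\]
so $\|b_\ell-b_{\ell'}\|\ge\epsilon/A$ whenever $c_\ell$ and $c_{\ell'}$ have opposite signs.

\emph{A simulated oracle.} The mean response to $x-tg$ is $\sum_\ell q_\ell\sign(c_\ell)\sign(\ip{x}{b_\ell}-t)$. As a function of $t$, it drops by $2q_\ell\sign(c_\ell)$ at $\ip{x}{b_\ell}$. Given $x$, cover $[-3A,3A]$ by cells of length $\sigma$. Using $\poly(1/(\alpha\epsilon))$ non-adaptive queries, estimate the mean at all cell endpoints to within $\alpha/4$, with failure probability at most $0.01$. Mark a cell with the sign $\varsigma$ if $\varsigma$ times the estimated drop across it is at least $\alpha$.

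When the estimates are this accurate, a cell marked $\varsigma$ contains some $\ip{x}{b_\ell}$ with $\sign(c_\ell)=\varsigma$. In particular, at most $L$ cells are marked. Conversely, the cell containing $\ip{x}{b_\ell}$ is marked $\sign(c_\ell)$ unless it also contains a drop of the opposite sign. For Gaussian $x$, such a collision has probability at most $L\sigma A/\epsilon\le0.01$. Also $|\ip{x}{b_\ell}|>3A$ with probability at most $0.003$. So $\ip{x}{b_\ell}$ lies in a cell marked $\sign(c_\ell)$ with probability at least $0.97$.

Let the oracle return the midpoint of a uniformly random marked cell, or $0$ if there is none. Every $b_\ell$ satisfies Assumption~\ref{asm:avg} with $\alpha/2$ in place of $\alpha$. Apply Theorem~\ref{thm:main} with $\gamma=1/2$ and $\delta=\alpha/100$. With probability at least $0.99$, its list contains a vector within $\eta=C\sigma/\alpha^2\ge\sigma$ of each $b_\ell$.

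\emph{Removing false candidates.} A listed vector $z$ with a sign $\varsigma$ passes on a fresh Gaussian $x$ if $\ip{x}{z}$ is within $3\eta$ of a cell marked $\varsigma$. If $\|z-b_\ell\|\le\eta$ and $\varsigma=\sign(c_\ell)$, it passes with probability at least $0.96$. If $z$ is at distance at least $10\eta/\alpha$ from every $b_\ell$ with $\sign(c_\ell)=\varsigma$, it passes with probability at most
\[
0.01+L\cdot\frac{4\eta}{10\eta/\alpha}\le0.41 .
\]
Run $O(\log(2/\alpha))$ such trials, and output $\varsigma z/\|z\|$ for each pair that passes at least $2/3$ of them. With probability at least $0.99$, all pairs of the first kind survive and none of the second kind does. If $\|z-b_\ell\|\le10\eta/\alpha$ and $\varsigma=\sign(c_\ell)$, then
\[
\Big\|\frac{\varsigma z}{\|z\|}-\beta^{(\ell)}\Big\|\le\frac{2\|z-b_\ell\|}{\|b_\ell\|}\le\frac{20A\eta}{\alpha}\le\epsilon .
\]
This proves the Hausdorff bound in both directions. \hfill$\square$

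\section{Proof of Theorem~\ref{thm:lower}}

Let $\theta$ be uniform over the vectors with exactly $k$ non-zero entries, each equal to $\pm1/\sqrt k$. Two such vectors within distance $1/4$ share at least $j=\lceil15k/16\rceil$ signed entries. Any ball of radius $1/8$ therefore contains $\theta$ with probability at most
\[
\binom kj\Big(\frac k{2n}\Big)^j\le2^{0.34k}\Big(\frac k{2n}\Big)^{15k/16}\le\Big(\frac k{2n}\Big)^{k/2}.
\]
So a list of the allowed size that is independent of $\theta$ comes within $1/8$ of $\theta$ with probability at most $p_0=\frac14(k/2n)^{k/4}\le\frac14$.

\emph{Part 1.} Let $\beta=\theta+\zeta$ with $\zeta\sim\N(0,\nu^2I_n/n)$ and $\nu=1/288$. The oracle returns $\ip{x}{\beta}$ with probability $\alpha$, and $0$ otherwise. With probability at least $15/16$ we have $\tail(\beta)\le\|\zeta\|\le4\nu$. Hence the list comes within $36\nu=1/8$ of $\theta$ with probability at least $1/2$. By Fano's inequality, the mutual information $I$ between $\theta$ and the algorithm's view satisfies
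\[
I\ge\frac12\log\frac1{p_0}-\log2=\frac k8\log\frac{2n}{k}.
\]
Condition on the queries and on which of them are answered by $\beta$. Both are independent of $\beta$. The responses are then a function of the projection of $\beta$ onto the span of the answered queries, whose expected dimension is at most $\alpha m$. Since $\theta$ has covariance $I_n/n$, the capacity bound for the Gaussian channel gives $I\le\frac{\alpha m}{2}\log(1+\nu^{-2})$. This proves part 1.

\emph{Part 2.} Let $J=\lfloor1/(2\alpha)\rfloor\ge1/(4\alpha)$, and cut $[-J\sigma,J\sigma]$ into $J$ intervals of length $2\sigma$. The oracle ignores the query and returns a uniformly random midpoint. For $\beta=J\sigma\theta$, we have $|\ip{x}{\beta}|\le J\sigma$ with probability greater than $1/2$. So Assumption~\ref{asm:avg} holds. The output is independent of $\theta$, and error $J\sigma/8\ge\sigma/(32\alpha)$ is achieved with probability at most $1/4$.

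\emph{Part 3.} Let $\beta=J\sigma\theta/(A\sqrt{2\log(20m)})$. Answer as in part 2 if $|\ip{x}{\beta}|\le J\sigma$, and answer $\ip{x}{\beta}$ otherwise. Then Assumption~\ref{asm:unif} holds.

Couple this run with a run on the oracle of part 2, in which the queries are independent of $\theta$. By Hoeffding's inequality over the signs of $\theta$, all $m$ of those queries satisfy $|\ip{x}{\beta}|\le J\sigma$, except with probability $1/10$. On that event the two runs coincide. The stated error is at most $\|\beta\|/8$, so it is achieved with probability at most $1/4+1/10<2/3$. \hfill$\square$

\end{document}
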